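\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathfrak H}
\newcommand{\sH}{\mathsf H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fD}{\mathfrak D}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness in law for the stochastic wave equation]
{Uniqueness in law for the stochastic wave equation with H\"older coefficient and white or rough noise}
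\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness in law for the one-dimensional stochastic wave equation
$\partial_t^2u=\partial_x^2u+\sigma(u)\dot W$ with a nowhere vanishing H\"older coefficient $\sigma$.
For space-time white noise every positive H\"older exponent is allowed.
For noise that is white in time and fractional in space with Hurst parameter $H\in(1/4,1/2)$, the result covers all Lipschitz coefficients. When $H\le1/3$ it covers all exponents above $\frac1{2H}-1$, the threshold at which the Picard iteration stops making sense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stochastic wave equation
\begin{equation}\label{SWE}
\begin{cases}
\partial_t^2u(t,x)=\partial_x^2u(t,x)+\sigma(u(t,x))\dot W(t,x),\qquad t\ge0,\ x\in\RR,\\
u(0,x)=u_0(x),\qquad \partial_tu(0,x)=v_0(x),
\end{cases}
\end{equation}
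where $\dot W=\partial_t\partial_xW$ and $W$ is the centered Gaussian field with
\[
\EE[W(t,x)W(s,y)]=\tfrac12(s\wedge t)\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big),\qquad H\in(\tfrac14,\tfrac12].
\]
The noise is space-time white if $H=1/2$, and rougher than white in space otherwise. We ask how little regularity of $\sigma$ is enough for \eqref{SWE} to determine the law of $u$.

For white noise and Lipschitz $\sigma$, well-posedness is classical \cite{CN,Walsh}. Gomez, Lee, Mueller, Neuman and Salins \cite{GLMNS} raised the question of H\"older coefficients and studied a model equation without space variable. Han \cite{Han24} proved uniqueness in law, on a bounded interval, for nondegenerate $\sigma$ with H\"older exponent above $3/4$. We know of no result below that exponent. For the heat equation, $3/4$ is the exponent in the pathwise uniqueness theorem of \cite{MP}. Han recently obtained uniqueness in law below it, and then for all exponents, in the nondegenerate case \cite{Han26a,Han26b}. Unlike the heat kernel, the wave kernel does not damp high frequencies.

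For $H<1/2$, affine coefficients were treated in \cite{BJQ}. Nonlinear coefficients were treated by Liu, Hu and Wang \cite{LHW}, following work on the heat equation \cite{HHLNT,HW}. Assuming $\sigma(0)=0$, they constructed weak solutions for Lipschitz $\sigma$. Their uniqueness theorem needs a Lipschitz derivative, because the stochastic integral involves a fractional derivative of $\sigma(u)$.

Our aim is to prove that, for $\sigma$ without zeros, much less regularity is needed. Uniqueness in law holds for every $\gamma$-H\"older coefficient with $\gamma>\gamma_H$, where
\begin{equation}\label{gammaH}
\gamma_{1/2}=0,\qquad
\gamma_H=\frac1{2H}-1\ \ \Big(\frac14<H\le\frac13\Big),\qquad
\gamma_H=\frac{2H}{H+1}\ \ \Big(\frac13<H<\frac12\Big).
\end{equation}
Thus white noise allows the whole H\"older range, and rough noise always allows Lipschitz coefficients. For $H\le1/3$ we reach the natural integrability threshold of the equation. We do not settle the range $\frac1{2H}-1<\gamma\le\gamma_H$ for $1/3<H<1/2$. We also make no claim about pathwise uniqueness or about coefficients with zeros.

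There are two main difficulties. The first is that subtracting two equations with the same noise produces $|u-v|^\gamma$, and no Gronwall argument closes. We therefore drive the two equations by different noises, obtained from the Cholesky factors of their covariances in the Fourier basis. With this coupling, the error at frequency $K$ depends only on averages of quantities such as $\sigma^2(u)-\sigma^2(v)$ over intervals of length $1/K$.

The second difficulty is to show that these averages depend on $u-v$ in a Lipschitz way. The solution oscillates in space, so averaging should regularize $\sigma$. But $u$ is an arbitrary weak solution, for which Malliavin calculus is not available, and $u-v$ is rough and correlated with $u$. We decompose $u-v$ according to the time at which it was created. The part created during the last $\tau$ units of time has relative size $\sqrt\tau$, while averaging by the noise of that period gains a factor proportional to $1/\sqrt\tau$. The two factors cancel at every scale.

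Several ingredients come from earlier work. Removing the low frequencies of $u-v$ by a Girsanov drift is the generalized coupling method of Kulik and Scheutzow \cite{KS}, used for wave equations in \cite{Han24}. Regularization by averaging along irregular paths is developed in \cite{CG,Le}. The perturbation bound for Cholesky factors is standard \cite{DOV}.

The paper is arranged as follows. Section \ref{s2} states the results. Section \ref{s3} proves the averaging estimate. Section \ref{s4} builds the coupling and reduces uniqueness to one proposition, which is proved in Section \ref{s5} for white noise and in Section \ref{s6} for rough noise. Section \ref{s7} deals with existence and with the threshold $\frac1{2H}-1$. Three technical lemmas are proved in the appendix.

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. We put $\fD_lf(x)=f(x+l)-f(x)$ and $\beta=\frac12-H$.

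\section{Preliminaries and main results}\label{s2}

Let $\HH=L^2(\RR)$ if $H=1/2$. If $H<1/2$, let $\HH$ be the homogeneous Sobolev space with norm
\[
\|\phi\|_\HH^2=H\beta\iint|\fD_l\phi(x)|^2|l|^{-1-2\beta}\,dx\,dl=c_H\int|\hat\phi(\xi)|^2|\xi|^{2\beta}d\xi .
\]
For predictable $g$, the integral $\int_0^t\int g\,dW$ is a continuous local martingale with bracket $\int_0^t\|g(s)\|_\HH^2ds$; see \cite{HHLNT}. For a bounded interval $J$ and $\theta\in(\beta,1]$,
\begin{equation}\label{mult}
\begin{gathered}
\|\1_J\|_\HH=|J|^H,\qquad\|\1_J\phi\|_\HH\lesssim\|\phi\|_\HH,\\
\|\1_Jg\phi\|_\HH\lesssim\big(\sup_J|g|+|J|^\theta[g]_{C^\theta(J)}\big)\|\1_J\phi\|_\HH .
\end{gathered}
\end{equation}
The second bound holds because $\beta<1/2$ \cite{Str}. The third follows from the double integral and from $\|\1_J\phi\|_{L^2}\lesssim|J|^\beta\|\1_J\phi\|_\HH$.

Put $G_t(x)=\frac12\1_{\{|x|<t\}}$ and
\[
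I_0(t,x)=\tfrac12\big[u_0(x+t)+u_0(x-t)\big]+G_t*v_0(x).
\]
We assume throughout that $u_0$ is locally Lipschitz and $v_0$ is locally bounded, so that $I_0$ is locally Lipschitz. The hypotheses on $\sigma$ involve an exponent $\gamma\in(0,1]$.
\begin{itemize}
\item[\textbf{(H1)}] $\sigma$ is locally $\gamma$-H\"older continuous and has no zeros.
\item[\textbf{(H2)}] $|\sigma(z)-\sigma(z')|\le C(|z-z'|^\gamma+|z-z'|)$ for all $z,z'$.
\end{itemize}

\begin{defn}
A \emph{weak solution} of \eqref{SWE} consists of a filtered probability space, a noise $W$ and a field $u$ with the following properties. Both are adapted, and the increments of $W$ after time $t$ are independent of $\cF_t$. The paths of $u$ are locally H\"older continuous of some fixed order larger than $\beta/\gamma$. For every $(t,x)$, almost surely,
\[
u(t,x)=I_0(t,x)+\int_0^t\!\!\int G_{t-s}(x-y)\sigma(u(s,y))\,W(ds,dy).
\]
\end{defn}

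By \eqref{mult}, the path condition makes the integral well defined. For $H=1/2$ it holds for every continuous solution, by stopping and Kolmogorov's criterion. For $\gamma=1$ it holds for the solutions constructed in \cite{LHW}.

\begin{thm}\label{T1}
Let $H=1/2$ and assume \textbf{(H1)} for some $\gamma>0$. Then any two weak solutions of \eqref{SWE} with the same initial data have the same law.
\end{thm}

\begin{thm}\label{T2}
Let $1/4<H<1/2$ and assume \textbf{(H1)} for some $\gamma>\gamma_H$. Then any two weak solutions of \eqref{SWE} with the same initial data have the same law. In particular this holds for every locally Lipschitz $\sigma$ without zeros.
\end{thm}

For $\Delta\in(0,1]$ let $\lfloor s\rfloor$ be the largest multiple of $\Delta$ not exceeding $s$. The \emph{Euler scheme} is the field defined, one time step after another, by
\begin{equation}\label{euler}
v(t,x)=I_0(t,x)+\int_0^t\!\!\int G_{t-s}(x-y)\sigma(v(\lfloor s\rfloor,y))\,W(ds,dy).
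\end{equation}

\begin{thm}\label{T3}
Assume \textbf{(H2)} with $\gamma>\frac1{2H}-1$. Then \eqref{SWE} has a weak solution. If also $\sigma$ has no zeros and $\gamma>\gamma_H$, the Euler scheme converges to it in law in $C(\RR_+\times\RR)$ as $\Delta\to0$.
\end{thm}

The last result explains the exponent $\frac1{2H}-1$. At or below it, the second Picard iterate need not exist in $L^2(\Omega)$.

\begin{prop}\label{P4}
Let $1/4<H<1/2$ and $0<\gamma\le\frac1{2H}-1$. There is a bounded, uniformly positive, $\gamma$-H\"older function $\sigma$ with the following property. If $Z$ is the first Picard iterate for zero initial data, then $\EE\|\1_J\sigma(Z(t,\cdot))\|_\HH^2=\infty$ for all $t>0$ and all bounded nondegenerate intervals $J$.
\end{prop}

\section{Averaging along the solution}\label{s3}

\subsection{Conventions}
We work on the triangle $D=\{(t,x):0\le t\le1,\ x\in J_t\}$, where $J_t=[t-1,1-t]$. Fix $\theta\in(\beta,H)$ and $A\ge10$. Let $\ep$ be small and put $\Delta=\ep^{A^2}$. Constants never depend on $\ep$.

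For random variables depending on $\ep$ and on other parameters, $\xi\prec\xi'$ means that for all $\eta>0$ and $p\ge1$,
\[
\PP\big(|\xi|>\ep^{-\eta}\xi'+\ep^p\big)\le C_{\eta,p}\,\ep^p ,
\]
uniformly in the parameters. We use the following standard facts without comment.
\begin{itemize}
\item The relation absorbs powers of $\log(1/\ep)$ and survives maxima over $\ep^{-C}$ terms. It therefore survives suprema of H\"older fields whose constants are $\prec\ep^{-C}$.
\item If $\xi'$ is deterministic and $\|\xi\|_{L^p(\Omega)}\le C_p\ep^{-C}$ for all $p$, the relation is equivalent to $\|\xi\|_{L^p(\Omega)}\lesssim\ep^{-\eta}\xi'+\ep^p$ for all $\eta,p$. It then passes through Lebesgue and stochastic integrals, by the inequalities of Minkowski and of Burkholder--Davis--Gundy (BDG).
\item Our sums over dyadic frequencies and integrals over small lengths converge at a power rate under the trivial bounds. Frequencies above $\ep^{-C}$ and lengths below $\ep^C$ can thus be ignored, with $C$ depending on $p$.
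\end{itemize}

A field $X$ on $D$ is \emph{admissible} if $X(t,x)=X_t(t,x)$, where
\[
X_s(t,x)=I_0(t,x)+\int_0^s\!\!\int G_{t-r}(x-y)f(r,y)\,W(dr,dy),\qquad s\le t,
\]
and $f$ is predictable on $D$ with $f\asymp1$ and
\[
[f(r)]_{C^\theta(J_r)}\le\Xi,\qquad |f(r,y)-f(r',y')|\le\Xi\,(|r-r'|+|y-y'|+\Delta)^\theta .
\]
Here $\Xi$ is a random variable whose moments are bounded uniformly in $\ep$. The process $s\mapsto X_s(t,x)$ is a martingale. The function $2\fD_lG_{t-r}$ is a difference of indicators of two intervals of length at most $|l|$. Hence \eqref{mult} and BDG give, for $Y=X_{s'}(t,\cdot)-X_s(t,\cdot)$ and $s\le s'\le t$,
\begin{equation}\label{incr}
\|Y(x)\|_{L^p(\Omega)}\lesssim(t-s)^{H+1/2},\qquad\|\fD_lY(x)\|_{L^p(\Omega)}\lesssim(t-s)^{1/2}|l|^H .
\end{equation}

\subsection{Seminorms}
Fix $t$. All periodic functions of the variable $z$ have one fixed period. For dyadic $\zeta\in[1,\ep^{-A}]$, let $\cP_\zeta$ be the class of bounded measurable functions $F(x,z)$ that vanish for $x\notin J_t$ and are trigonometric polynomials in $z$ with frequencies in $\{\zeta/2\le|\xi|\le2\zeta\}$. Put
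\[
T_YF(x,z)=F(x,z+Y(x)),\qquad \|F\|_q=\big\|\sup_z|F(\cdot,z)|\big\|_{L^q}.
\]
Shifts $Y$ defined on $J_t$ are extended by constants. For a dyadic interval $I$ and continuous $\phi$, set
\[
[\phi]_I=\sup_{x,y\in I}\frac{|I|^H|\phi(x)-\phi(y)|}{(|x-y|+\Delta)^H},\qquad\|\phi\|_I=\sup_I|\phi|+[\phi]_I .
\]
Thanks to the $\Delta$ in the denominator, Kolmogorov's criterion gives $[Y]_I\prec\kappa|I|^H$ whenever $\|\fD_lY(x)\|_{L^p(\Omega)}\le C_p\kappa|l|^H$ for all $p$. Define
\[
n_I(F)=\sup\frac1{|I|}\Big|\int_{I'}\phi(x)F(x,z)\,dx\Big| ,
\]
where the supremum is over $z$, intervals $I'\subset I$, and $\|\phi\|_I\le1$. For dyadic $h$ let
\[
N_{h,2}(F)=\Big(h\sum_{|I|=h}n_I(F)^2\Big)^{1/2},\qquad N_{h,\infty}(F)=\max_{|I|=h}n_I(F).
\]
Other values of $h$ are rounded down. The same notation is used for functions of $x$ alone. Below, $q\in\{2,\infty\}$, and $P_K$ is the projection onto frequencies $|m|\le K$ on $\TT=\RR/2\pi\mathbb Z$.

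\begin{lem}\label{basic}
Let $F\in\cP_\zeta$, and let $g$ be a bounded function of $x$ supported in $[-1,1]$.
\begin{enumerate}
\item[(i)] $n_I$ is at most the mean of $n_{I'}$ over the two halves $I'$ of $I$. Thus $N_{h,q}(F)$ is nonincreasing in $h$, and $N_{h,q}(F)\le\|F\|_q$. Also $n_I(\phi F)\le\|\phi\|_In_I(F)$ and $n_I(\partial_zF)\le2\zeta n_I(F)$.
\item[(ii)] Let $Y$ and $V\ge0$ be continuous and $|I|\ge\Delta^{1/2}$. If $1+\zeta[Y]_I+\zeta^2[V]_I\le M\le\ep^{-1}$, then
\[
n_I\big(e^{V(x)\partial_z^2}T_YF\big)\lesssim M^5n_I(F),\qquad n_I(T_YF-F)\lesssim M^5\zeta\|Y\|_I\,n_I(F).
\]
\item[(iii)] If $K\ge1$ and $Kh\le4$, then $\|P_Kg\|_2\lesssim N_{h,2}(g)$. Moreover $\|P_K(g\1_J)\|_2\lesssim\sqrt{Kh}\,N_{h,2}(g)$ for every interval $J$ with $|J|\le h$.
\end{enumerate}
\end{lem}

The proof is in the appendix.

\subsection{The averaging estimate}
Let $X$ be admissible. The next lemma says that the noise in one time window improves the averages from a scale $h$ to a slightly larger scale $h'$.

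\begin{lem}\label{onestep}
Let $\tau\le t$, and let $\Delta^{1/2}\le h\le h'\le\tau/4$ be dyadic, with
\[
\zeta^2\tau h^{2H}\asymp1,\qquad(h'/h)^H\tau^\theta\lesssim1 .
\]
Let $s\in[t-\tau/2,t]$ and $Y=X_s(t,\cdot)-X_{t-\tau}(t,\cdot)$. If $F\in\cP_\zeta$ is $\cF_{t-\tau}$-measurable, then
\[
N_{h',q}(T_YF)\prec(h/h')^HN_{h,q}(F).
\]
\end{lem}

\begin{proof}
\textbf{Step 1: freezing the coefficient.}
Fix a dyadic interval $I$ of length $h'$ and a point $x_I\in I\cap J_t$. Put $c_I=f(t-\tau,x_I)$. On $I\cap J_t$ write $Y=c_IZ+R$, where
\[
Z(x)=\int_{t-\tau}^s\int G_{t-r}(x-y)\,W(dr,dy).
\]
The field $Z$ is Gaussian and independent of $\cF_{t-\tau}$. The integrand of $R$ contains the factor $f-c_I$, and it is supported within distance $2\tau$ of $x_I$. So \eqref{mult} gives
\[
\|\fD_lR(x)\|_{L^p(\Omega)}\lesssim\tau^{1/2+\theta}|l|^H .
\]
Hence $\zeta[R]_I\prec1$. Similarly $\zeta[Z]_{I'}\prec1$ when $|I'|=h$. Let $F'=T_{c_IZ}F$. By Lemma \ref{basic}(ii), it suffices to bound $n_I(F')$ by $(h/h')^H$ times the quadratic mean of $n_{I'}(F')$ over the subintervals $I'\subset I$ of length $h$.

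Fix $\eta>0$ and a dyadic $\bar h\asymp\ep^{-\eta}h$. If $\bar h\ge h'$, Lemma \ref{basic}(i) gives the bound up to a factor $\ep^{-\eta}$. Otherwise split $I$ into $m=h'/\bar h$ intervals $I_j$. Put $n_j=n_{I_j}(F')$ and $\bar n=(m^{-1}\sum n_j^2)^{1/2}$. Since $\eta$ is arbitrary, it is enough to prove
\begin{equation}\label{goal}
n_I(F')\prec m^{-H}\bar n .
\end{equation}

\textbf{Step 2: independent phases.}
Let $F_j(z)=\bar h^{-1}\int_{I_j}F'(x,z)\,dx$, so that $\|F_j\|_\infty\le n_j$. We claim that for every set $S$ of consecutive indices,
\begin{equation}\label{hoeff}
\sup_z\Big|\sum_{j\in S}F_j(z)\Big|\prec\Big(\sum_{j\in S}\|F_j\|_\infty^2\Big)^{1/2}.
\end{equation}
It is enough to treat the indices of one parity. For these, choose piecewise linear functions $\psi_j$ with disjoint supports, such that $\psi_j=1$ on $I_j$, $|\psi_j'|\le2/\bar h$, and $\psi_j=0$ at distance more than $\bar h/2$ from $I_j$.

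Let $\psi=\sum c_j\psi_j$. Shift the noise by the function $4\tau^{-1}\psi'(y-(t-r))$ for $r\in[t-\tau,t-\tau/2]$. This changes $Z(x)$, for $x\in I$, by
\[
\frac2\tau\int_{t-\tau}^{t-\tau/2}\big[\psi(x)-\psi(x-2(t-r))\big]\,dr=\psi(x),
\]
because $x-2(t-r)$ lies outside the support of $\psi$. The squared Cameron--Martin norm of the shift is a constant times
\[
\tau^{-1}\int|\hat\psi(\xi)|^2|\xi|^{2-2\beta}d\xi\lesssim\tau^{-1}\|\psi\|_2^{2\beta}\|\psi'\|_2^{2-2\beta}\lesssim\tau^{-1}\bar h^{-2H}\sum c_j^2 .
\]
By duality, the covariance of $Z$ on $I\cap J_t$ dominates that of $\sum g_j\psi_j$, where the $g_j$ are independent centered Gaussians of variance $c\tau\bar h^{2H}$. We may therefore assume that $Z=Z'+\sum g_j\psi_j$, with $Z'$ independent of the $g_j$.

Condition on $\cF_{t-\tau}$ and $Z'$. Then $F_j(z)=F_j^0(z+c_Ig_j)$ with $F_j^0$ fixed. So the $F_j$ are independent, and their sup norms are fixed. The mean of $F_j(z)$ is at most $C\zeta\exp(-c\zeta^2\tau\bar h^{2H})\|F_j\|_\infty$, and $\zeta^2\tau\bar h^{2H}\asymp\ep^{-2H\eta}$. Hoeffding's inequality now gives \eqref{hoeff} for fixed $z$. By Bernstein's inequality, the supremum over $z$ is at most twice the maximum over $O(\zeta)$ points. This proves \eqref{hoeff}.

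\textbf{Step 3: test functions.}
Let $\|\phi\|_I\le1$ and let $I'\subset I$ be an interval. At most two of the $I_j$ meet $I'$ without being contained in it. They contribute at most $2m^{-1}\max n_j\le2m^{-1/2}\bar n$ to $n_I(F')$.

On the other $I_j$ write $\phi=\sum_{0\le i\le\log_2m}\phi_i+\phi_*$. Here $\phi_i$ is constant on the dyadic intervals of length $2^{-i}h'$, $|\phi_i|\lesssim2^{-iH}$, and $\|\phi_*\|_{I_j}\lesssim m^{-H}$. The term $\phi_*$ contributes $O(m^{-H}\bar n)$. Apply \eqref{hoeff} on each of the $2^i$ intervals where $\phi_i$ is constant, and then Cauchy--Schwarz. This shows that $\phi_i$ contributes $\prec2^{i(1/2-H)}m^{-1/2}\bar n$. Summing over $i$ gives \eqref{goal}.
\end{proof}

For $s\le t$ and $\delta\le1$ define
\begin{equation}\label{taustar}
\tau_*=\max\big\{t-s,\ \zeta^{-2}\delta^{-2H},\ \zeta^{-2/(2H+1)}\big\}.
\end{equation}

\begin{prop}\label{avg}
Let $t-s\le\tau\le t$. If $F\in\cP_\zeta$ is $\cF_{t-\tau}$-measurable, then
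\[
N_{\delta,q}(T_{X_s(t,\cdot)}F)\prec\sqrt{\tau_*/\tau}\,\|F\|_q .
\]
\end{prop}

\begin{proof}
Fix $\eta>0$. If $\tau\le\ep^{-2\eta}\tau_*$, the trivial bound $\|F\|_q$ loses only a factor $\ep^{-\eta}$. Otherwise choose a geometric sequence $\tau_0=\ep^\eta\tau>\tau_1>\dots>\tau_N=\tau_*$ with ratio between $\ep^{-\eta\theta}$ and $\ep^{-2\eta\theta}$. The number $N$ is bounded in terms of $\eta$.

Let $h_i$ be $\frac14(\zeta^2\tau_i)^{-1/(2H)}$, rounded down to a dyadic number. By \eqref{taustar}, $h_N\le\min(\delta,\tau_*)/4$. Also $h_0\ge\Delta^{1/2}$ and $(h_{i+1}/h_i)^H\tau_i^\theta\lesssim1$.

Start from $T_{X_{t-\tau_0}(t,\cdot)}F$, whose norm $\|\cdot\|_q$ equals $\|F\|_q$. Apply Lemma \ref{onestep} successively on the windows $[t-\tau_i,t-\tau_{i+1}]$, extending the last one up to $s$. The total gain is $(h_0/h_N)^H\asymp(\tau_*/\tau_0)^{1/2}$. Since $\eta$ is arbitrary, the claim follows.
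\end{proof}

The function $F$ may also depend on recent noise, provided this dependence is as weak as that of a martingale. Put $\mathsf m=\min\{1,\sqrt{\tau_*/t}\}$.

\begin{cor}\label{telescope}
Let $(F_r)_{0\le r\le s}$ be an adapted family in $\cP_\zeta$. Suppose that, for a deterministic $\kappa$,
\[
\|F_0\|_q\prec\kappa,\qquad\|F_{r'}-F_r\|_q\prec\kappa\sqrt{(t-r)/t}\quad(r\le r'\le s).
\]
Then $N_{\delta,q}(T_{X_s(t,\cdot)}F_s)\prec\kappa\,\mathsf m$.
\end{cor}

\begin{proof}
We may assume $\tau_*<t$. Let $r_j=t-2^{-j}t$, and let $j_*$ be the last index with $t-r_j\ge\tau_*$. Write
\[
F_s=F_0+\sum_{j=1}^{j_*}(F_{r_j}-F_{r_{j-1}})+(F_s-F_{r_{j_*}}).
\]
The $j$th increment has norm $\prec\kappa2^{-j/2}$. Proposition \ref{avg} with $\tau=2^{-j}t$ multiplies this by $(2^j\tau_*/t)^{1/2}$. The term $F_0$ is treated in the same way, with $\tau=t$. The last term already has norm $\prec\kappa\sqrt{\tau_*/t}$. There are $O(\log(1/\ep))$ terms.
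\end{proof}

\section{Coupling with the Euler scheme and uniqueness}\label{s4}

We now assume the hypotheses of Theorem \ref{T1} or Theorem \ref{T2}. All conditions on $\gamma$ are strict, so we may take $\gamma<1$. We may also take $\sigma>0$. The field $u(R\,\cdot,R\,\cdot)$ solves \eqref{SWE} with coefficient $R^{H+1/2}\sigma$. It therefore suffices to identify the law of $u$ on $D$.

Choose $\theta\in(\beta,\gamma H)$ so that the paths of the two given solutions have H\"older order larger than $\theta/\gamma$. Let $u$ be one of them. For large $n$, let $\rho_n$ be the first time $t$ at which the $C^{\theta/\gamma}$ norm of $u$ on $D\cap([0,t]\times\RR)$ reaches $n$, with $\rho_n=1$ if there is no such time. Then $\PP(\rho_n<1)\to0$.

Fix $n$. Replace $\sigma$ by a positive, periodic, $\gamma$-H\"older function that agrees with it on $[-n,n]$. Put $f_u(t,x)=\sigma(u(t\wedge\rho_n,x))$, and replace $u$ by the admissible field with coefficient $f_u$. This does not change $u$ before time $\rho_n$.

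\subsection{The coupling}
Let $\sH$ be the Sobolev space of order $\beta$ on $\TT$, with $\sH=L^2(\TT)$ when $\beta=0$. Let $E_K$ be the span of the frequencies $|m|\le K$. For a positive $f\in C^\theta(J_t)$ define
\[
Q_{t,f}(\phi)=\|\1_{J_t}f\phi\|_\HH^2+\|\1_{\TT\setminus J_t}\phi\|_\sH^2 .
\]
The norms of $\HH$ and $\sH$ are equivalent on functions supported in $[-1,1]$. So \eqref{mult}, applied to $f$ and $1/f$, shows that for $f\asymp1$,
\begin{equation}\label{ellip}
\Lambda^{-1}\|\phi\|_\sH^2\le Q_{t,f}(\phi)\le\Lambda\|\phi\|_\sH^2,\qquad\Lambda=C(1+[f]_{C^\theta})^2 .
\end{equation}
When $H=1/2$ we take $\Lambda$ constant. Order the real trigonometric orthonormal basis of $\sH$ by frequency.

\begin{lem}\label{chol}
A form $Q$ satisfying \eqref{ellip} equals $\|U\phi\|_\sH^2$ for a unique upper triangular operator $U$ with positive diagonal. This operator is bounded and invertible. If $Q,Q'$ are two such forms and $K\ge2$, then
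\begin{align*}
\|(U-U')|_{E_K}\|_\HS&\le\Lambda^{3/2}\|(Q-Q')|_{E_K}\|_\HS,\\
\|(U-U')|_{E_K}\|&\lesssim\Lambda^{3/2}\log K\,\|(Q-Q')|_{E_K}\| .
\end{align*}
\end{lem}

The proof is in the appendix. Write $Q^u_t=Q_{t,f_u(t)}$, and let $U^u_t$ be its factor. Enlarge the probability space by an independent cylindrical Wiener process $B'$ on $\sH$. For predictable $\phi_t$ put
\[
dM^u_t(\phi_t)=\int\1_{J_t}f_u\phi_t\,W(dt,dx)+\langle\1_{\TT\setminus J_t}\phi_t,dB'_t\rangle .
\]
Its bracket is $Q_t^u(\phi_t)\,dt$. By L\'evy's theorem, $dB_t(\phi)=dM_t^u((U_t^u)^{-1}\phi)$ defines a cylindrical Wiener process, and $dM^u_t(\phi)=\langle U^u_t\phi,dB_t\rangle$.

Let $k\asymp\ep^{-1/(H+1)}$ be dyadic. Let $\cG_t$ be the kernel on $\TT$ with Fourier multiplier
\[
e^{-kt}\,\frac{\sin mt}m\quad(|m|\le k),\qquad\frac{\sin mt}m\quad(|m|>k).
\]
This is the wave kernel with its low frequencies damped. We define $v$, $w$, $b$ and a stopping time $\rho$ by the following formulas:
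\begin{align}
f_v(t,x)&=\sigma(v(\lfloor t\rfloor,x)),\qquad Q^v_t=Q_{t,f_v(t)},\qquad\cU_t=\1_{\{t\le\rho\}}(U^u_t-U^v_t),\notag\\
w_s(t,x)&=\int_0^s\langle\cU_r\cG_{t-r}(x-\cdot),dB_r\rangle,\qquad w(t,x)=w_t(t,x),\notag\\
b(t)&=(2k\partial_t+k^2)P_kw(t),\notag\\
\rho&=\rho_n\wedge\inf\Big\{t:\int_0^t\Lambda_s\|b(s)\|_{\sH^*}^2ds\ge1\Big\},\notag\\
v(t,x)&=I_0(t,x)+\int_0^t\langle U^v_sG_{t-s}(x-\cdot),dB_s\rangle+\int_0^{t\wedge\rho}G_{t-s}*b(s)(x)\,ds.\label{defv}
\end{align}
Here $U^v_t$ is the factor of $Q_t^v$, and $\Lambda_t$ is the larger of the constants in \eqref{ellip} for $f_u(t)$ and $f_v(t)$. The space $\sH^*$ is the Sobolev space of order $-\beta$. There is no circularity, because $f_v$ is known at the beginning of each time step.

Each Fourier mode of $w$ solves a linear oscillator equation. Solving it by the undamped Duhamel formula gives
\[
w(t,x)=\int_0^t\langle\cU_sG_{t-s}(x-\cdot),dB_s\rangle-\int_0^tG_{t-s}*b(s)(x)\,ds .
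\]
Hence
\begin{equation}\label{uvw}
u-v=w\qquad\text{on }D\cap\{t\le\rho\}.
\end{equation}

Define $\mathsf h_s\in\sH$ by $\langle U^v_s\phi,\mathsf h_s\rangle=\1_{\{s\le\rho\}}\int\phi\,b(s)$. Then $\|\mathsf h_s\|^2\le\Lambda_s\|b(s)\|^2_{\sH^*}$, so $\int_0^1\|\mathsf h_s\|^2ds\le1$. By Girsanov's theorem, $\tilde B=B+\int\mathsf h\,ds$ is a cylindrical Wiener process under an equivalent measure $\QQ$.

For $\psi$ supported in $J_t$, the differential $\langle U^v_t(\psi/f_v),d\tilde B_t\rangle$ has bracket $\|\psi\|_\HH^2dt$. It therefore defines, under $\QQ$, a noise with the law of $W$ on $D$. By \eqref{defv}, \emph{under $\QQ$ the field $v$ is the Euler scheme \eqref{euler} driven by this noise}. In particular its law under $\QQ$ does not depend on the solution $u$.

By Lemma \ref{moments} in the appendix, $v$ is admissible under $\QQ$. The densities $d\QQ/d\PP$ and $d\PP/d\QQ$ have all moments bounded. So $\prec$ has the same meaning under both measures, and $\sup_t\Lambda_t$ has bounded moments.

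\subsection{The bootstrap}
For dyadic $K\ge k$ we measure the difference of the covariances by
\[
g_K(t)=\1_{\{t\le\rho\}}\times
\begin{cases}
K\sup_{|I|\le1/K}\big|\int_{I\cap J_t}(f_u^2-f_v^2)(t,x)\,dx\big|,&H=1/2,\\[3pt]
K^{-1/2}\|(Q^u_t-Q^v_t)|_{E_K}\|_\HS,&H<1/2,
\end{cases}
\]
where the supremum is over intervals. From now on $q=\infty$ if $H=1/2$, and $q=2$ if $H<1/2$. Lemma \ref{chol} gives
\begin{equation}\label{Ubound}
\begin{aligned}
\|\cU_t|_{E_K}\|&\lesssim g_K(t)\log K&&(H=\tfrac12),\\
\|\cU_t|_{E_K}\|_\HS&\le\Lambda_t^{3/2}\sqrt K\,g_K(t)&&(H<\tfrac12).
\end{aligned}
\end{equation}
For the first line, integrate by parts on intervals of length $1/K$ to get
\[
|(Q^u_t-Q^v_t)(\phi)|\lesssim g_K\big(\|\phi\|_2^2+K^{-1}\|\phi\|_2\|\phi'\|_2\big)\lesssim g_K\|\phi\|_2^2,\qquad\phi\in E_K .
\]

For $\Theta\in[\ep^2,1]$ put
\[
\mu=\mu(t)=\Theta t^H,\qquad\omega(t,\delta)=\sqrt t\,\min(t,\delta)^H .
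\]
We say that $\mathsf P(\Theta)$ holds if, uniformly in $t$ and $K\ge k$,
\[
g_K(t)\prec\frac{\mu(t)}{\omega(t,1/K)}=\Theta\,t^{-1/2}\max(1,Kt)^H .
\]
Since $g_K\lesssim\Lambda_t$, the property $\mathsf P(1)$ holds. For the same reason, $\mathsf P(\Theta)$ is automatic for $t\le\ep^4$ and for $K\ge\ep^{-8}$. We assume $t\ge\ep^4$ below.

\begin{lem}\label{wlem}
Assume $\mathsf P(\Theta)$. Then, for $r\le r'\le t$,
\begin{equation}\label{wpred}
\|w_{r'}(t,\cdot)-w_r(t,\cdot)\|_q\prec\mu\sqrt{(t-r)/t},
\end{equation}
and
\begin{equation}\label{entropy}
\int_0^1\Lambda_s\|b(s)\|_{\sH^*}^2ds\prec(\Theta/\ep)^2 .
\end{equation}
Suppose also that $H<1/2$ and $g_K(s)\prec\bar g\,s^{-1/2}$ uniformly in $K$ and $s$, for a deterministic $\bar g\ge\ep^2$. Then $\|\fD_lw(t)\|_2\prec\bar g\,l^H$ for $0<l\le1$.
\end{lem}

\begin{proof}
Split the frequencies into the block $|m|\le k$ and the blocks $K/2<|m|\le K$ with $K>k$. On block $K$, the multiplier of $\cG_{t-s}$ is $O(\min(t,1/K))$.

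Regard $w_s(t,x)$ as a real martingale if $H=1/2$, and $w_s(t,\cdot)$ as an $L^2(\TT)$-valued martingale if $H<1/2$. In both cases \eqref{Ubound} bounds the square root of the rate of its bracket by
\[
C\Lambda_s^{3/2}\sum_{K\ge k}K^{1-H}\min(t,1/K)\,g_K(s)\log K\prec\min\big(1,\mu(t)s^{-1/2}\big).
\]
Here we used $K^{1-H}\min(t,1/K)\max(1,Kt)^H\le t^H$. Since
\[
\int_r^t\min(1,\mu^2/s)\,ds\prec\mu^2(t-r)/t,
\]
BDG gives \eqref{wpred}. For $H=1/2$ we then take the supremum over $x$.

The field $b(t)$ is a stochastic convolution whose multiplier is supported in $|m|\le k$ and bounded by $Cke^{-k(t-s)/2}$. Also $\|\cU_s|_{E_k}\|_\HS^2\prec k\,g_k(s)^2$. Hence
\[
\int_0^1\|b(t)\|^2_{\sH^*}dt\prec k^2\int_0^1\min(1,\Theta^2k^{2H}/s)\,ds\prec\Theta^2k^{2H+2},
\]
which is \eqref{entropy}.

The last claim follows from the first computation and the bound
\[
\sum_K\min(1,Kl)^2K^{-2H}\lesssim l^{2H}. \qedhere
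\]
\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{key}
If $A$ is large enough, there is $c\in(0,1)$ such that $\mathsf P(\Theta)$ implies $\mathsf P(\ep^c\Theta)$ for every $\Theta\in[\ep,1]$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Starting from $\mathsf P(1)$, finitely many applications of Proposition \ref{key} give $\mathsf P(\ep)$, and then $\mathsf P(\ep^{1+c})$. By \eqref{entropy}, as $\ep\to0$ we have $\PP(\rho\ne\rho_n)\to0$, and the total variation distance between $\PP$ and $\QQ$ tends to $0$. By \eqref{wpred}, $\|w\|_{L^2(D)}\to0$ in probability.

Let $\Phi$ be bounded and Lipschitz on $L^2(D)$. Using \eqref{uvw}, we obtain for the original solution $u$
\[
\limsup_{\ep\to0}\big|\EE_\PP\Phi(u)-\EE_\QQ\Phi(v)\big|\le2\|\Phi\|_\infty\PP(\rho_n<1).
\]
The number $\EE_\QQ\Phi(v)$ is the same for the two given solutions. Letting $n\to\infty$ shows that they have the same law in $L^2(D)$. By continuity of the paths, they have the same law in $C(D)$.
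\end{proof}

\subsection{Preparations for Proposition \ref{key}}
From now on we assume $\mathsf P(\Theta)$ with $\Theta\in[\ep,1]$. Statements that involve $v(t)$ are made on the event $\{t\le\rho\}$.

We use a smooth Littlewood--Paley decomposition $\chi=\chi_{\rm low}+\sum_{\zeta\ge1}\chi_\zeta$ of periodic functions of $z$. It satisfies $\|\chi_\zeta\|_\infty\lesssim\zeta^{-\gamma}\|\chi\|_{C^\gamma}$ and $\|\chi_\zeta\|_\infty+\|\chi_{\rm low}\|_{C^1}\lesssim\|\chi\|_\infty$. Let $\bar\sigma$ be the sum of the pieces of $\sigma$ with $\zeta\le\ep^{-A}/8$, including $\sigma_{\rm low}$. Put $a=\bar\sigma^2$. Then $\bar\sigma\asymp1$ and $\|\bar\sigma\|_{C^\gamma}\lesssim1$.

Fix $\theta'\in(\beta,\theta)$. Interpolating between the sup norm and the $C^\theta$ norm, we can choose $A$ so large that
\begin{equation}\label{replace}
\|f_u(t)-\bar\sigma(u(t))\|_{C^{\theta'}(J_t)}+\|f_v(t)-\bar\sigma(v(t))\|_{C^{\theta'}(J_t)}\prec\ep^2 .
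\end{equation}
Errors of size $\ep^2$ are harmless, because $\mu/\omega\ge\Theta\ge\ep$.

\begin{lem}\label{compare}
Let $Y_r(x)$, $r\le t$, be adapted and defined on an interval $J\subset J_t$. Suppose that, for a deterministic $\lambda\in[\ep^C,1]$,
\[
\|Y_0\|_\infty\prec\lambda,\qquad\|Y_{r'}-Y_r\|_\infty\prec\lambda\sqrt{(t-r)/t}\quad(r\le r').
\]
Let $\chi(z,y)$ have $z$-frequencies in $\{\zeta/2\le|\xi|\le2\zeta\}$ and satisfy $|\chi|+\lambda|\partial_y\chi|\le(1+|y|/\lambda)^2$. Write $u_s=u_s(t,\cdot)$ and $w_s=w_s(t,\cdot)$. Then, with all functions restricted to $J$,
\begin{align}
N_{\delta,q}\big(\chi(z+u_s,Y_s)\big)&\prec\mathsf m,\label{c1}\\
N_{\delta,q}\big(\chi(z+u_s,Y_s)-\chi(z+u_s-w_s,Y_s)\big)&\prec\zeta\mu\,\mathsf m.\label{c2}
\end{align}
For $s=t$, the bound \eqref{c1} also holds with $v(t)$ in place of $u_s$. Consequently,
\begin{equation}\label{c3}
N_{\delta,q}\big(\chi(u(t),Y_t)-\chi(v(t),Y_t)\big)\prec\min(1,\zeta\mu)\,\mathsf m .
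\end{equation}
\end{lem}

\begin{proof}
For \eqref{c1}, apply Corollary \ref{telescope} to $F_r=\chi(z,Y_r)$. Use $X=u$ under $\PP$, or $X=v$ under $\QQ$.

For \eqref{c2}, take $X=u$ and $F_r=\chi(z,Y_r)-\chi(z-w_r,Y_r)$. Then $F_0=0$. Bernstein's inequality and \eqref{wpred} give
\[
\|F_{r'}-F_r\|_q\prec\zeta\|w_{r'}-w_r\|_q+\zeta\|w_r\|_q\,\lambda^{-1}\|Y_{r'}-Y_r\|_\infty\prec\zeta\mu\sqrt{(t-r)/t},
\]
so Corollary \ref{telescope} applies. Finally, \eqref{c3} follows from \eqref{c1}, \eqref{c2} and \eqref{uvw}.
\end{proof}

\section{Proof of Proposition \ref{key} for white noise}\label{s5}

Let $H=1/2$. The third term in \eqref{taustar} shows that Lemma \ref{compare} gains nothing from lengths beyond $1/\zeta$. The next lemma removes this restriction.

\begin{lem}\label{white}
Let $\delta\le\min(t,1/k)$, and let $I\subset J_t$ be an interval with $|I|\le\delta$. Let $\chi(z)$ have frequencies in $\{\zeta/2\le|\xi|\le2\zeta\}$, with $|\chi|\le1$. Then
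\begin{align}
\Big|\int_I\chi(X(t,x))\,dx\Big|&\prec\zeta^{-1}\sqrt{\delta/t}+\ep^2\delta&&\text{for }X=u,v,\label{w1}\\
\Big|\int_I\big[\chi(u(t,x))-\chi(v(t,x))\big]dx\Big|&\prec\mu\sqrt{\delta/t}+\ep^2\delta&&\text{if }\zeta\mu\le1.\label{w2}
\end{align}
\end{lem}

\begin{proof}
Fix $\eta>0$ and a dyadic $\tau\asymp\ep^{-\eta}/\zeta$. In this proof $\prec$ may hide a factor $\ep^{-C\eta}$ with $C$ absolute. This is harmless because $\eta$ is arbitrary, and it lets us write $\zeta\tau\prec1$.

If $\tau\ge\delta/2$, both bounds follow from Lemma \ref{compare} with $Y=0$. So assume $\tau<\delta/2$. Put $s_0=t-\tau$, so that $s\asymp t$ for $s\in[s_0,t]$. Stochastic integrals are stopped at $\rho$. We write $N_h=N_{h,\infty}$, and $\|e\|_\tau$ for the maximum of $\|e\|_{I'}$ over dyadic intervals of length $\tau$.

\textbf{Step 1: the bracket is nearly predictable.}
Let $X=u$ under $\PP$, or $X=v$ under $\QQ$. The martingale $X_s=X_s(t,x)$ has bracket $p^X_s(x)\,ds$. We compare $p^X_s$ with an $\cF_{s_0}$-measurable function $\bar p_s$:
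\[
p^X_s(x)=\frac14\int_{x-(t-s)}^{x+(t-s)}f_X^2(s,y)\,dy,\qquad\bar p_s(x)=\frac14\int_{x-(t-s)}^{x+(t-s)}a(X_{s_0}(s,y))\,dy .
\]
We claim that
\begin{equation}\label{E1}
p_s^X-\bar p_s=e_s+e_s',\qquad\|e_s\|_\tau\prec\tau\sqrt{\tau/t},\qquad\|e'_s\|_\infty\prec\ep^2\tau .
\end{equation}
By \eqref{replace}, it suffices to show that, for $h\le\tau$,
\[
N_h\big(a(X(s,\cdot))-a(X_{s_0}(s,\cdot))\big)\prec\tau/\sqrt{th}.
\]
This is trivial for $h\le\tau^2$. For larger $h$, consider a piece $a_{\zeta'}$. If $\zeta'\ge1/\tau$, apply Proposition \ref{avg} to each of the two terms, with $\tau_*\le\tau^2/h$.

If $\zeta'\le1/\tau$, use $\|X(s,\cdot)-X_{s_0}(s,\cdot)\|_\tau\prec\tau$, which follows from \eqref{incr}. Lemma \ref{basic}(ii) and Proposition \ref{avg}, with $\tau_*=\zeta'^{-2}/h$, then give the bound $\zeta'\tau\cdot(\zeta'\sqrt{th})^{-1}$. The piece $a_{\rm low}$ is Lipschitz and contributes $\prec\tau$. This proves \eqref{E1}.

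\textbf{Step 2: proof of \eqref{w1}.}
Put $V_s=\frac12\int_s^t\bar p_r\,dr$ and $\chi_s(x,\cdot)=e^{V_s(x)\partial_z^2}\chi$. Primes will denote derivatives in $z$. It\^o's formula gives
\begin{equation}\label{ito}
\chi(X(t,x))=\chi_{s_0}(X_{s_0})+\int_{s_0}^t\chi_s'(X_s)\,dX_s+\frac12\int_{s_0}^t\chi_s''(X_s)(p^X_s-\bar p_s)\,ds .
\end{equation}
Since $V_{s_0}\gtrsim\tau^2$, the first term is $O(\zeta e^{-c\ep^{-2\eta}})$ and can be ignored. We also have $\|V_s\|_\tau\lesssim\tau^2$. So Proposition \ref{avg} and Lemma \ref{basic}(ii) give
\begin{equation}\label{M}
N_h\big(\chi_s^{(j)}(X_s)\big)\prec\zeta^j\tau/\sqrt{th},\qquad j=1,2,\quad h\le\tau .
\end{equation}

For a predictable $\Phi_s(x)$, the martingale $\int_Idx\int_{s_0}^t\Phi_s\,dX_s$ has noise integrand
\[
f_X(s,y)\int_IG_{t-s}(x-y)\Phi_s(x)\,dx .
\]
This function of $y$ is $O(\tau N_\tau(\Phi_s))$ and is supported in an interval of length $2\delta$. Hence, for deterministic $\kappa$,
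\begin{equation}\label{P1}
N_\tau(\Phi_s)\prec\kappa\quad\Longrightarrow\quad\int_Idx\int_{s_0}^t\Phi_s\,dX_s\prec\sqrt\delta\,\tau^{3/2}\kappa .
\end{equation}

Integrate \eqref{ito} over $I$. By \eqref{M} and \eqref{P1}, the martingale term is $\prec\tau\sqrt{\delta/t}$. By \eqref{E1} and \eqref{M}, the last term is
\[
\prec\delta\tau\cdot\zeta^2\sqrt{\tau/t}\cdot\tau\sqrt{\tau/t}+\ep^2\delta\prec\tau\delta/t+\ep^2\delta .
\]
Since $\delta\le t$, this proves \eqref{w1}.

\textbf{Step 3: the difference of the brackets.}
Let $\tilde v_s=u_s-w_s$. This is a $\PP$-martingale whose terminal value is $v(t,x)$ on $\{t\le\rho\}$. Write $G=G_{t-s}(x-\cdot)$ and $\cG=\cG_{t-s}(x-\cdot)$. For $s\le\rho$,
\[
d\tilde v_s=\langle U^v_sG+\cU_s(G-\cG),dB_s\rangle .
\]
Let $\tilde p_s\,ds$ be its bracket. We claim that
\begin{equation}\label{E2}
\|p^u_s-\tilde p_s\|_\tau\prec\mu\sqrt{\tau/t}.
\end{equation}
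Indeed, $\mathsf P(\Theta)$ bounds the integral of $f_u^2-f_v^2$ over an interval of length $h\le2\tau$ by $\mu\sqrt{h/t}$. This gives the bound \eqref{E2} for $Q^u_s(G)-Q^v_s(G)$.

The remaining terms contain $\cU_s(G-\cG)$. The $L^2$-valued map $x\mapsto G$ has norm $\|\cdot\|_\tau\lesssim\sqrt\tau$. The function $G-\cG$ is obtained from $G$ by a multiplier that is bounded by one and supported in $|m|\le k$. By \eqref{Ubound} these terms are $\prec\tau g_k(s)\prec\mu\sqrt{\tau/t}$, because $\tau\le1/k$.

\textbf{Step 4: proof of \eqref{w2}.}
Let $\chi_s$ be the function built from $X=u$. By \eqref{c2} and Lemma \ref{basic}(ii),
\begin{equation}\label{L}
N_h\big(\chi_s^{(j)}(u_s)-\chi_s^{(j)}(\tilde v_s)\big)\prec\zeta^j\mu/\sqrt{th},\qquad j=1,2,\quad h\le\tau .
\end{equation}
Since $\mu\le1/\zeta\le\tau$, it follows that \eqref{M} also holds for $\tilde v_s$. Write \eqref{ito} for $u_s$ and for $\tilde v_s$ with this same $\chi_s$, and subtract. Apart from the initial terms, we obtain
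\begin{multline*}
\int_{s_0}^t\big[\chi_s'(u_s)-\chi_s'(\tilde v_s)\big]du_s+\int_{s_0}^t\chi_s'(\tilde v_s)\,dw_s\\
+\frac12\int_{s_0}^t\big[\chi_s''(u_s)-\chi_s''(\tilde v_s)\big](p^u_s-\bar p_s)\,ds+\frac12\int_{s_0}^t\chi_s''(\tilde v_s)(p^u_s-\tilde p_s)\,ds .
\end{multline*}
Integrate over $I$. The first term is $\prec\mu\sqrt{\delta/t}$ by \eqref{P1} and \eqref{L}. The third is $\prec\mu\delta/t+\ep^2\delta$ by \eqref{E1} and \eqref{L}. The fourth is $\prec\mu\delta/t$ by \eqref{M} and \eqref{E2}.

The second term equals $\int_{s_0}^t\langle\cU_s\psi_s,dB_s\rangle$, where $\psi_s=\cG_{t-s}*(\1_I\chi_s'(\tilde v_s))$. Consider the frequency block $K$, and put $h=\min(\tau,1/K)$. On this block the multiplier of $\cG_{t-s}$ is $O(h)$. By Lemma \ref{basic}(iii) and \eqref{M},
\[
\|P_K(\1_I\chi'_s(\tilde v_s))\|_2\lesssim\sqrt\delta\,N_h(\chi_s'(\tilde v_s))\prec\sqrt\delta/\sqrt{th}.
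\]
Also $g_K(s)\prec\mu/\sqrt{th}$. By \eqref{Ubound}, each block contributes $\prec\mu\sqrt\delta/t$ to $\|\cU_s\psi_s\|_2$. So the second term is $\prec\sqrt\tau\,\mu\sqrt\delta/t\le\mu\sqrt{\delta/t}$. This proves \eqref{w2}.
\end{proof}

We now prove Proposition \ref{key} for $H=1/2$. Let $\delta=\min(t,1/K)$ and $\omega=\omega(t,1/K)=\sqrt{t\delta}$. Let $I\subset J_t$ be an interval with $|I|\le\delta$. Combine Lemma \ref{white} with the pointwise bound $\|w(t)\|_\infty\prec\mu$. This gives
\[
\frac1\delta\Big|\int_I[a(u)-a(v)]\,dx\Big|\prec\mu+\sum_\zeta\zeta^{-\gamma}\mu\min(\zeta,1/\omega)+\ep^2\lesssim\omega^\gamma\,\frac\mu\omega+\ep^2 .
\]
The bound also holds for the supremum over $I$. An interval of length at most $1/K$ is a union of $O(1/(K\delta))$ such intervals. Using \eqref{replace} and $\omega\le k^{-1/2}$, we get
\[
g_K(t)\prec k^{-\gamma/2}\mu/\omega+\ep^2 .
\]
This is $\mathsf P(\ep^{\gamma/3}\Theta)$.\qed

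\section{Proof of Proposition \ref{key} for rough noise}\label{s6}

Let $H<1/2$, and write $N_h=N_{h,2}$. Put
\[
\varkappa=\frac{2H}{H+1},\qquad\gamma_2=2\gamma-\frac{2\beta}H,\qquad\nu=\min\Big(\gamma,\frac{2H\gamma}{1-H}\Big).
\]
The number $\gamma_H$ equals $\max(\frac1{2H}-1,\varkappa)$. It is at least $\frac12$ and at least $\frac{1-H}{1+H}$. Hence
\begin{equation}\label{exps}
\gamma>\tfrac12,\qquad\gamma_2>0,\qquad\gamma\ge\nu>\varkappa .
\end{equation}
By \eqref{replace} and \eqref{mult}, we may replace $f_u$ and $f_v$ by $\bar\sigma(u)$ and $\bar\sigma(v)$. The resulting error in $g_K$ is $\prec\ep^2$, and we omit it.

\subsection{Decomposition of the covariance}
Let $f$ be real and supported in $J_t$. Use the identity $2f(x)f(x+l)=f(x)^2+f(x+l)^2-(\fD_lf(x))^2$ in the double integral that defines $\HH$. For integers $m,m'$ this gives
\begin{multline}\label{cov}
\langle e^{im\cdot}f,e^{im'\cdot}f\rangle_\HH=C\big(|m|^{2\beta}+|m'|^{2\beta}\big)\widehat{f^2}(m'-m)\\
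+\frac{H\beta}2\int\big(e^{iml}+e^{-im'l}\big)\widehat{(\fD_lf)^2}(m'-m)\,\frac{dl}{|l|^{1+2\beta}}.
\end{multline}
To get the matrix entries in $\sH$, divide by $\langle m\rangle^\beta\langle m'\rangle^\beta$, where $\langle m\rangle=1+|m|$. Fix $m'-m$ and sum over $|m|,|m'|\le K$. Since $\beta<1/4$,
\begin{equation}\label{sums}
\sum(\langle m\rangle/\langle m'\rangle)^{2\beta}\lesssim K,\qquad\sum\langle m\rangle^{-2\beta}\langle m'\rangle^{-2\beta}\lesssim K^{1-4\beta}.
\end{equation}

We apply this to $f=\1_{J_t}\bar\sigma(u(t))$ and to $f=\1_{J_t}\bar\sigma(v(t))$, and subtract. Define
\[
\mathsf a=\1_{J_t}[a(u)-a(v)],\qquad D_l=\1_{J_t\cap(J_t-l)}\big[(\fD_l\bar\sigma(u))^2-(\fD_l\bar\sigma(v))^2\big].
\]
For $l>0$, the difference of the two functions $(\fD_lf)^2$ consists of $D_l$ and two boundary terms. Each boundary term is a translate of $\mathsf a\1_J$, for an interval $J$ with $|J|\le l$. So \eqref{cov}, \eqref{sums} and Lemma \ref{basic}(iii) give
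\begin{equation}\label{gK}
g_K\lesssim N_{1/K}(\mathsf a)+K^{-2\beta}\int_0^{1/K}\sqrt{Kl}\,N_l(\mathsf a)\frac{dl}{l^{1+2\beta}}+K^{-2\beta}\Gamma_K,
\end{equation}
where
\[
\Gamma_K=\int_0^2N_{1/K}(D_l)\frac{dl}{l^{1+2\beta}} .
\]

\subsection{The terms containing $\mathsf a$}
Let $\omega=\omega(t,h)$. For $s=t$, $\delta=h$ and $\zeta\omega\ge1$, formula \eqref{taustar} gives
\[
\sqrt{\tau_*/t}\le(\zeta\omega)^{-1}+(\zeta t^{H+1/2})^{-1/(2H+1)}\le2(\zeta\omega)^{-1/2}.
\]
Since $\gamma>1/2$, it follows from \eqref{c3} that
\[
N_h(\mathsf a)\prec\mu+\sum_\zeta\zeta^{1-\gamma}\mu\min\big(1,(\zeta\omega)^{-1/2}\big)\lesssim\mu\,\omega^{\gamma-1}.
\]
We also have $N_h(\mathsf a)\le\|\mathsf a\|_2\prec\Theta^\gamma$, by \eqref{wpred}.

For $l\le1/K$ we have $\omega(t,l)\ge(Kl)^H\omega(t,1/K)$. The condition $\gamma_2>0$ is equivalent to $\frac12-H(1-\gamma)>2\beta$. So the integral in \eqref{gK} converges, and we obtain
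\begin{equation}\label{gK2}
g_K\prec\min\Big(\Theta^\gamma,\ k^{-H\gamma}\frac\mu{\omega(t,1/K)}\Big)+K^{-2\beta}\Gamma_K .
\end{equation}

It is now enough to show that, for some $\nu'\in(\varkappa,1]$,
\begin{equation}\label{target}
\Gamma_K\prec\Theta K^H+\Theta^{\nu'}.
\end{equation}
Indeed, $k^{1-H}\asymp\ep^{\varkappa-1}$, $K\ge k$ and $\Theta\ge\ep$. Thus \eqref{target} gives
\[
K^{-2\beta}\Gamma_K\prec\big(k^{-2\beta}+\ep^{\nu'-\varkappa}\big)\Theta K^H .
\]
Since $\Theta K^H\le\mu/\omega(t,1/K)$, this and \eqref{gK2} prove Proposition \ref{key}.

\subsection{A pointwise bound for $\Gamma_K$}
By \eqref{incr}, both $X=u$ and $X=v$ satisfy
\begin{equation}\label{osc}
\|\fD_lX(t)\|_\infty\prec l+\sqrt t\,l^H .
\end{equation}
Hence $\|D_l\|_2\prec l^{H\gamma}\min(l^{H\gamma},\Theta^\gamma)$. Integrating in $l$ gives
\begin{equation}\label{Gpt}
\Gamma_K\prec\Theta^\gamma+\Theta^{\gamma_2}.
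\end{equation}
If $\gamma_2>\varkappa$, this proves \eqref{target}.

Assume from now on that $\gamma_2\le\varkappa$. Since $\gamma>\varkappa$, we then have $\varkappa<2\beta/H$. This is equivalent to $4H^2+H<1$, and hence to
\begin{equation}\label{lastexp}
\frac1{2H+1}>\varkappa .
\end{equation}
Combining $\mathsf P(\Theta)$, \eqref{gK2} and \eqref{Gpt}, we get for all $K$ and $s$
\[
g_K(s)\prec s^{-1/2}\min\big(\Theta K^H,\ \Theta^\gamma+K^{-2\beta}\Theta^{\gamma_2}\big)\lesssim s^{-1/2}\Theta^\nu .
\]
The last step uses the geometric mean of $\Theta K^H$ and $K^{-2\beta}\Theta^{\gamma_2}$ with weights $\frac{2\beta}{1-H}$ and $\frac H{1-H}$. Lemma \ref{wlem} now yields
\begin{equation}\label{Dw}
\|\fD_lw(t)\|_2\prec\Theta^\nu l^H .
\end{equation}

\subsection{Averaging in $\Gamma_K$}
For $l\ge t$, \eqref{osc} gives $\|D_l\|_2\prec l^{\gamma(H+1/2)}\Theta^\gamma$. Since $\gamma(H+\frac12)>2\beta$, these values of $l$ contribute $\prec\Theta^\gamma$ to $\Gamma_K$.

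Let $l\le t$ and $\lambda=\sqrt t\,l^H$. Write $\bar\sigma=\sigma^\flat+\sigma^\sharp$, where $\sigma^\sharp$ is the sum of the pieces $\sigma_\zeta$ of $\bar\sigma$ with $\zeta>1/\lambda$. Then $|\sigma^\sharp|\lesssim\lambda^\gamma$ and $|(\sigma^\flat)'|\lesssim\lambda^{\gamma-1}$. With sums over the same pieces, put
\[
\Pi(z,z')=\sum_{\zeta'<\zeta}\sigma_\zeta(z)\sigma_{\zeta'}(z')+\frac12\sum_\zeta\sigma_\zeta(z)\sigma_\zeta(z').
\]
Then $\sigma^\sharp(z)\sigma^\sharp(z')=\Pi(z,z')+\Pi(z',z)$. Since $\gamma>1/2$,
\[
|\Pi|\lesssim\lambda^{2\gamma},\qquad|\partial_{z'}\Pi|\lesssim\sum_{\zeta>1/\lambda}\zeta^{1-2\gamma}\lesssim\lambda^{2\gamma-1}.
\]
Set $d=\sigma^\flat(z+y)-\sigma^\flat(z)$ and
\[
\Psi(z,y)=\tfrac12d^2-2d\,\sigma^\sharp(z)+\sigma^\sharp(z)^2-2\Pi(z,z+y).
\]
Expanding the square, we find
\begin{gather*}
(\bar\sigma(z')-\bar\sigma(z))^2=\Psi(z,z'-z)+\Psi(z',z-z'),\\
|\Psi|+\lambda|\partial_y\Psi|\lesssim\lambda^{2\gamma}(1+|y|/\lambda)^2 .
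\end{gather*}
So $D_l$ is the sum of the term
\begin{equation}\label{twoterms}
\big[\Psi(u,\fD_lu)-\Psi(v,\fD_lu)\big]+\big[\Psi(v,\fD_lu)-\Psi(v,\fD_lv)\big]
\end{equation}
and of a translate of the same expression with $-l$ in place of $l$. A translation changes $N_h$ by at most a constant factor, and the two expressions are estimated in the same way.

By \eqref{osc} and \eqref{Dw}, the second bracket in \eqref{twoterms} has $L^2$ norm
\[
\prec\lambda^{2\gamma-1}\Theta^\nu l^H\le l^{2H\gamma}\Theta^\nu .
\]
For the first bracket, take $Y_r=\fD_lu_r(t,\cdot)$. By \eqref{incr} and $l\le\lambda$, it satisfies the assumptions of Lemma \ref{compare}. Apply \eqref{c3} to each Littlewood--Paley piece of $\lambda^{-2\gamma}\Psi(\cdot,y)$. The seminorm $N_{1/K}$ of the first bracket is then
\begin{align*}
&\prec\lambda^{2\gamma}\Big[\mu+t^{-1/2}\sum_\zeta\min(1,\zeta\mu)\big(\zeta^{-1}K^H+\zeta^{-1/(2H+1)}\big)\Big]\\
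&\prec l^{2H\gamma}\big(\Theta K^H+\Theta^{1/(2H+1)}\big).
\end{align*}
Here we used $\lambda^{2\gamma}t^{-1/2}\le l^{2H\gamma}$, which holds because $\gamma>1/2$.

Finally, $l^{2H\gamma-1-2\beta}=l^{H\gamma_2-1}$ is integrable at zero. Therefore
\[
\Gamma_K\prec\Theta K^H+\Theta^{1/(2H+1)}+\Theta^\nu .
\]
By \eqref{exps} and \eqref{lastexp}, this is \eqref{target}. The proof of Proposition \ref{key} is complete.\qed

\section{Existence and the threshold $\frac1{2H}-1$}\label{s7}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $v^\Delta$ be the Euler scheme, and fix $\alpha\in(\beta/\gamma,H)$. By Lemma \ref{moments} and scaling, the pairs $(v^\Delta,W)$ are tight in $C^\alpha_{\rm loc}\times C_{\rm loc}$. Along a subsequence, and after a Skorokhod representation, they converge almost surely to a pair $(u,W)$. The increments of $W$ after time $t$ remain independent of the past of $(u,W)$.

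The coefficients $\sigma(v^\Delta(\lfloor s\rfloor,\cdot))$ converge to $\sigma(u(s,\cdot))$ locally uniformly, and they are bounded in $C^{\alpha\gamma}_{\rm loc}$. Hence they converge in $C^{\theta'}_{\rm loc}$ for $\beta<\theta'<\alpha\gamma$. By \eqref{mult}, the integrands in \eqref{euler} converge in $L^2([0,t];\HH)$. Stochastic integrals converge in probability when the driving Wiener processes and the adapted integrands converge in this way \cite[Lemma 2.1]{DGT}. So $u$ is a weak solution.

Under the additional assumptions, Theorems \ref{T1} and \ref{T2} show that all subsequential limits have the same law.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Take $\sigma(z)=C+\sum_{j\ge0}2^{-j\gamma}\cos(2^jz)$ with $C$ large. Since $\gamma<1$, this function is $\gamma$-H\"older. The field $Z=Z(t,\cdot)$ is stationary and Gaussian, and for small $l$
\[
\EE|\fD_lZ(x)|^2=c\int_0^t\!\!\int\frac{\sin^2(s\xi)}{\xi^2}(1-\cos l\xi)|\xi|^{2\beta}d\xi\,ds\asymp l^{2H}.
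\]
By stationarity, the covariance of $Z(x)$ and $l^{-H}\fD_lZ(x)$ is $O(l^H)$. So for small $l$ their joint density is bounded below on $[0,2\pi]\times[1,2]$.

Apply Parseval's identity in $z$, and keep only an index $j$ with $2^jl^H\in[\frac12,1]$. This gives
\[
\EE|\fD_l\sigma(Z)(x)|^2\gtrsim\int_1^2\!\!\int_0^{2\pi}|\sigma(z+l^Hy)-\sigma(z)|^2dz\,dy\gtrsim l^{2H\gamma}.
\]
The function $l^{2H\gamma-1-2\beta}$ is not integrable at zero when $\gamma\le\frac1{2H}-1$.
\end{proof}

\appendix
\section{Technical lemmas}

\begin{lem}\label{moments}
Assume \textbf{(H2)} with $\gamma>\frac1{2H}-1$, and let $\beta/\gamma<\alpha<H$. Then all moments of the $C^\alpha(D)$ norm of the Euler scheme are bounded uniformly in $\Delta$.
\end{lem}

\begin{proof}
Let $\mathcal V(t)$ be the $C^\alpha$ norm of $v$ on $D\cap([0,t]\times\RR)$. By \textbf{(H2)} and \eqref{mult}, for every interval $J\subset J_s$,
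\[
\|\1_J\sigma(v(\lfloor s\rfloor,\cdot))\|_\HH\lesssim|J|^H\big(1+\mathcal V(\lfloor s\rfloor)\big).
\]
An increment of $2G_{t-s}(x-\cdot)$ in $(t,x)$ is a signed sum of at most two indicators of intervals. Their lengths are bounded by the size of the increment. So BDG and Kolmogorov's criterion give, for large $p$,
\[
\|\mathcal V(t)\|_{L^p(\Omega)}^2\le C+C\int_0^t\|\mathcal V(\lfloor s\rfloor)\|_{L^p(\Omega)}^2\,ds .
\]
These norms are finite by induction on the time steps. Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basic}]
(i) The norm $\|\cdot\|_I$ is submultiplicative and does not increase under restriction to a subinterval. The last assertion is Bernstein's inequality for the function $z\mapsto\int_{I'}\phi F\,dx$.

(ii) Suppose first that $\zeta[Y]_I+\zeta^2[V]_I\lesssim1$ and $|I|\ge\Delta$. Fix $x_0\in I$. The operator $\exp(Y(x_0)\partial_z+V(x_0)\partial_z^2)$ is an average of translations in $z$, so it does not increase $n_I$. Moreover $\|Y-Y(x_0)\|_I\le3[Y]_I$, and the same holds for $V$. Expand the remaining exponential in a power series and use (i). This gives the first bound with a constant in place of $M^5$.

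In general, split $I$ into dyadic intervals $I'$ of length $\asymp M^{-1/H}|I|$. The case already treated applies on each $I'$. Extending test functions by constants shows that
\[
n_{I'}(F)\le(|I|/|I'|)^{1+H}n_I(F)\lesssim M^5n_I(F).
\]
Now use (i). The second bound follows from $T_YF-F=\int_0^1Y\,T_{sY}\partial_zF\,ds$.

(iii) Let $\phi\in E_K$. Since $H\le1/2$, we have $h\|\phi\|_I^2\lesssim\int_I(|\phi|^2+h^2|\phi'|^2)$ when $|I|=h$. Hence
\[
\Big|\int g\phi\Big|\le\sum_Ih\,n_I(g)\|\phi\|_I\lesssim N_{h,2}(g)\|\phi\|_2 .
\]
If $|J|\le h$, each of the $O(K)$ Fourier coefficients of $P_K(g\1_J)$ is $O(h\max_In_I(g))$, which is $O(\sqrt h\,N_{h,2}(g))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chol}]
The Cholesky factors of the restrictions of $Q$ to the spaces $E_K$ are consistent with one another. They define $U$, which is bounded above and below by \eqref{ellip}. Its range contains every $E_K$, so it is invertible.

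Work on $E_K$, and let $U_s$ be the factor of $(1-s)Q'+sQ$. The matrix $X=\dot U_sU_s^{-1}$ is upper triangular, and
\[
X+X^*=(U_s^*)^{-1}(Q-Q')U_s^{-1}.
\]
Hence $\|X\|_\HS\le\|X+X^*\|_\HS$. Triangular truncation of $N\times N$ matrices has norm $O(\log N)$ for the operator norm \cite{KP}. So also $\|X\|\lesssim\log K\,\|X+X^*\|$. Finally, $\|U_s\|$ and $\|U_s^{-1}\|$ are at most $\Lambda^{1/2}$. Integrating $\dot U_s=XU_s$ over $s\in[0,1]$ gives both bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJQ} R. Balan, M. Jolis and L. Quer-Sardanyons, SPDEs with affine multiplicative fractional noise in space with index $\frac14<H<\frac12$, \emph{Electron. J. Probab.} 20 (2015), no. 54.

\bibitem{CN} R. Carmona and D. Nualart, Random non-linear wave equations: smoothness of the solutions, \emph{Probab. Theory Related Fields} 79 (1988), 469--508.

\bibitem{CG} R. Catellier and M. Gubinelli, Averaging along irregular curves and regularisation of ODEs, \emph{Stochastic Process. Appl.} 126 (2016), 2323--2366.

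\bibitem{DGT} A. Debussche, N. Glatt-Holtz and R. Temam, Local martingale and pathwise solutions for an abstract fluids model, \emph{Phys. D} 240 (2011), 1123--1144.

\bibitem{DOV} Z. Drma\v c, M. Omladi\v c and K. Veseli\'c, On the perturbation of the Cholesky factorization, \emph{SIAM J. Matrix Anal. Appl.} 15 (1994), 1319--1332.

\bibitem{GLMNS} A. Gomez, J. J. Lee, C. Mueller, E. Neuman and M. Salins, On uniqueness and blowup properties for a class of second order SDEs, \emph{Electron. J. Probab.} 22 (2017); arXiv:1702.07419.

\bibitem{Han24} Y. Han, Stochastic wave equation with H\"older noise coefficient: well-posedness and small mass limit, \emph{J. Funct. Anal.} 286 (2024).

\bibitem{Han26a} Y. Han, Stochastic heat equation with nondegenerate H\"older diffusion coefficient: uniqueness below the three-fourth threshold, arXiv:2608.01279.

\bibitem{Han26b} Y. Han, Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime, arXiv:2611.07310.

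\bibitem{HHLNT} Y. Hu, J. Huang, K. L\^e, D. Nualart and S. Tindel, Stochastic heat equation with rough dependence in space, \emph{Ann. Probab.} 45 (2017), 4561--4616.

\bibitem{HW} Y. Hu and X. Wang, Stochastic heat equation with general rough noise, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), 379--423.

\bibitem{KS} A. Kulik and M. Scheutzow, Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach, \emph{Ann. Probab.} 48 (2020), 3041--3076.

\bibitem{KP} S. Kwapie\'n and A. Pe\l czy\'nski, The main triangle projection in matrix spaces and its applications, \emph{Studia Math.} 34 (1970), 43--68.

\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications, \emph{Electron. J. Probab.} 25 (2020), no. 38.

\bibitem{LHW} S. Liu, Y. Hu and X. Wang, Nonlinear stochastic wave equation driven by rough noise, \emph{J. Differential Equations} 331 (2022), 99--161; arXiv:2110.13800.

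\bibitem{MP} L. Mytnik and E. Perkins, Pathwise uniqueness for stochastic heat equations with H\"older continuous coefficients: the white noise case, \emph{Probab. Theory Related Fields} 149 (2011), 1--96.

\bibitem{Str} R. S. Strichartz, Multipliers on fractional Sobolev spaces, \emph{J. Math. Mech.} 16 (1967), 1031--1060.

\bibitem{Walsh} J. B. Walsh, An introduction to stochastic partial differential equations, Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
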